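\documentclass[aps,prd,onecolumn,nofootinbib,amssymb]{revtex4}
\usepackage{amsmath,amssymb,amsfonts}

\begin{document}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\nn{\nonumber \\}
\def\e{\mathrm{e}}

\title{Non-singular $F(R)$-gravity unifying inflation with late-time acceleration:
a sharp criterion for inhomogeneous universes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Future singularities of $F(R)$-gravity are studied for inhomogeneous universes
with arbitrarily large initial data. For stable theories whose high-curvature
growth is a power law at least as fast as $R^{4/3}$, it is proved that all
expanding plane-symmetric vacuum solutions are future geodesically complete
if and only if $\int^\infty \sqrt{R}\,F''\,dR/(RF'-2F)_+$ diverges.
A uniform bound on the scalar curvature is derived for Gowdy universes, which
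also contain gravitational waves, in the presence of ordinary matter with
bounded stress-tensor trace. Any number of de Sitter vacua and a flat vacuum
are allowed. This establishes, beyond homogeneity, that the $R^2$-term removes
the future singularities of known models unifying inflation with dark energy.
It is also shown that the usual requirement $F/R^2\to\mathrm{const}$ is not
sufficient: theories with $F\simeq cR^2-\eta R^{2-p}$, $0<p<1/2$, have a Big Rip.
\end{abstract}

\maketitle

\section{Introduction \label{Sec1}}

A single function $F(R)$ can drive both inflation and the present acceleration
of the universe \cite{Starobinsky,NO2003}. However, many dark energy models of
this kind reach infinite curvature in finite time \cite{Frolov}. The accepted
remedy is to add an $R^2$-term \cite{Abdalla,Bamba,KM}. On this basis Nojiri and
Odintsov \cite{NO2010} listed six conditions for a non-singular unified model
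and gave an example. Their high-curvature condition is
$F/R^2\to\mathrm{const}>0$, or alternatively $F\propto R^{2-\epsilon}$ with
$0<\epsilon<1$. It was obtained from the shape of the scalar potential and by
testing power-law singularities in a Friedmann-Robertson-Walker (FRW) universe.
Appleby, Battye and Starobinsky \cite{ABS} constructed a unified model which
also keeps $F'>0$ and $F''>0$ during the oscillations after inflation.
For a review of later developments, see \cite{review}.

The rigorous results on the future evolution that we know of fall into three
groups. The first treats homogeneous universes \cite{MacNay,Alho}; see also the
phase-space study of $R+cR^n$ in \cite{CS}. The second treats small
perturbations of de Sitter or Minkowski space \cite{Ringstrom,LM}. The third
treats large data with two Killing vectors, for a scalar field in Einstein
gravity. Here Radermacher \cite{Radermacher} proved global existence for any
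non-negative potential, but geodesic completeness only for a constant one.
Wang and Senatore \cite{WS} estimated the volume growth for potentials lying
between two positive constants. The potential of a unified $F(R)$-model is
unbounded, has a plateau and usually several minima, and may vanish. Moreover,
completeness is needed for the Jordan metric. These results therefore do not
decide whether such a model is non-singular once it is inhomogeneous.

In this paper we answer this question for plane-symmetric universes, and in part
for Gowdy universes, with no restriction on the size of the inhomogeneities.
In vacuum the answer is a necessary and sufficient condition on $F$. It confirms
the $R^2$ remedy for the standard models, and it corrects the high-curvature
condition of \cite{NO2010}. We use light-cone estimates in areal time
\cite{lightcone,Radermacher}, invariant regions \cite{CCS}, and the evolution of
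the orbit area along geodesics, which was also used in \cite{LS}. The main new
step is a weighted estimate for the gradient of the scalar field which does not
depend on the shape of the potential at intermediate curvatures.

The plan is the following. Section \ref{Sec2} gives the conditions on the theory
and states the result. Section \ref{Sec3} contains the scalar-tensor form of the
equations. The curvature is bounded in section \ref{Sec4}, and geodesic
completeness is proved in section \ref{Sec5}. Section \ref{Sec6} treats FRW
solutions and shows that the criterion is sharp. Unified models are considered in
section \ref{Sec7}, and the last section discusses what remains open.

\section{General properties of non-singular $F(R)$-gravity \label{Sec2}}

In units $\kappa^2=1$, the action
$\int d^4x\sqrt{-g}\,(F(R)/2+\mathcal{L}_\mathrm{matter})$ gives
\be
\label{eom}
F'R_{\mu\nu}-\frac12Fg_{\mu\nu}
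+\left(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu\right)F'=T_{\mu\nu}\, .
\ee
We impose the following conditions.
\begin{enumerate}
\item\label{c1} The function $F$ is smooth on an interval $[R_-,\infty)$ with
finite $R_-$, and
\be
F''>0\, ,\quad F'(R_-)=0\, ,\quad F(R_-)<0\, ,\quad U\equiv RF'-F\geq0\, .
\ee
We work on the branch $R>R_-$, where there is no anti-gravity.
\item\label{c2} At high curvature there exists the limit
\be
m=\lim_{R\to\infty}\frac{RF''}{F'}\, ,\quad \frac13\leq m<\infty\, .
\ee
For $F\propto R^n$ one has $m=n-1$.
\item\label{c3} The matter satisfies $T_{\mu\nu}X^\mu X^\nu\geq0$ for all vectors
$X$, and its trace $T$ satisfies
\be
-\rho_*\leq T\leq0
\ee
with some constant $\rho_*$. In vacuum we take $\rho_*=0$.
\end{enumerate}
The sign requirements in condition \ref{c3} hold for dust, radiation,
collisionless particles and fluids with $0\leq p\leq\rho/3$. No bound on the
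density of radiation is required.

By an {\it expanding Gowdy solution} we mean a smooth solution of (\ref{eom}) on
$[N_0,N_1)\times\mathbb{T}^3$, $N_1\leq\infty$, of the form
\be
\label{metric}
\tilde g\equiv F'(R)\,g=\frac{1}{h^2}\left(-dN^2+\frac{dx^2}{\chi^2}\right)
+\e^{2N}\sigma_{AB}\,dy^Ady^B\, ,\quad \det\sigma=1\, .
\ee
Here $A,B=1,2$, and $R$, $h>0$, $\chi>0$ and $\sigma_{AB}$ depend on $N$ and $x$.
The time $N$ counts the e-folds of the symmetry orbits, which are the $y$-tori,
and $h$ is their expansion rate in the metric $\tilde g$. The matrix $\sigma$
carries both polarizations of gravitational waves. The solution is
{\it plane-symmetric} if $\sigma_{AB}=\delta_{AB}$. Spatially flat FRW universes
are a special case.

The criterion involves the integral
\be
\label{I}
I(\rho_*)=\int^\infty\frac{\sqrt R\,F''(R)\,dR}{\left(RF'-2F+\rho_*\right)_+}\, .
\ee
Here $y_+=\max(y,0)$ and $1/0=\infty$. We write $I=\infty$ if the integral
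diverges for every lower limit. This is automatic if the denominator vanishes at
arbitrarily large $R$, because it is locally Lipschitz.

\medskip
\noindent{\bf Theorem.} {\it Assume conditions \ref{c1}--\ref{c3}.
\begin{itemize}
\item[(a)] Suppose that $RF'-2F+\rho_*\leq0$ at arbitrarily large values of $R$.
Then on every expanding Gowdy solution $R$ is bounded and $F'(R)$ is bounded away
from zero, uniformly in space and time.
\item[(b)] Suppose that $I(\rho_*)=\infty$. Then on every expanding
plane-symmetric solution with $N_1=\infty$, all timelike and null geodesics of
$g$ are future complete. On Gowdy solutions with $N_1=\infty$ this holds for the
geodesics orthogonal to the orbits. It holds for all causal geodesics if, in
addition, there is no matter and $U>0$ everywhere.
\item[(c)] Suppose that $RF'>2F$ for all large $R$. Then $R\to\infty$ for an open
set of expanding flat vacuum FRW solutions. If $I(0)<\infty$, these solutions end
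in a Big Rip at finite time.
\end{itemize}
The hypothesis $N_1=\infty$ holds for every maximal vacuum solution. For maximal
expanding flat FRW solutions with dust and radiation, both $N_1=\infty$ and
condition \ref{c3} hold automatically.}
\medskip

In vacuum this gives two equivalences. All expanding plane-symmetric solutions
are future complete if and only if $I(0)=\infty$. All expanding Gowdy solutions
have bounded $R$ if and only if $RF'\leq2F$ at arbitrarily large $R$.
A smooth and future complete solution has no finite-time future singularity of
any of the Types I--IV of \cite{NOT}.

\section{Scalar-tensor description \label{Sec3}}

\subsection{The potential}

Put
\be
\varphi=F'(R)=\e^{\alpha\psi}\, ,\quad \alpha=\sqrt{2/3}\, ,\quad
V(\psi)=\frac{U}{2\varphi^2}\, ,\quad \tilde T_{\mu\nu}=\frac{T_{\mu\nu}}{\varphi}\, .
\ee
By conditions \ref{c1} and \ref{c2}, $R\mapsto\psi$ is an increasing
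diffeomorphism of $(R_-,\infty)$ onto the real line, and $V$ is smooth and
non-negative. Eq.~(\ref{eom}) is equivalent to
\be
\label{EF}
\tilde G_{\mu\nu}=\partial_\mu\psi\,\partial_\nu\psi
-\tilde g_{\mu\nu}\left(\frac12|\tilde\nabla\psi|^2+V\right)+\tilde T_{\mu\nu}\, ,
\quad \tilde\Box\psi=V_\psi+\frac{T}{\sqrt6\,\varphi^2}\, ,
\ee
where $V_\psi=dV/d\psi=(2F-RF')/(\sqrt6\,\varphi^2)$.

Where $U>0$, define $\nu=R\varphi/U$. Since $dU/d\varphi=R$,
\be
\label{nu}
\frac{V_\psi}{V}=\alpha(\nu-2)\, ,\quad RF'-2F=(2-\nu)U\, ,\quad
\frac{d\nu}{d\ln\varphi}=\nu\left(1+\frac{F'}{RF''}-\nu\right)\, .
\ee
For $\psi\to-\infty$ we have $U\to-F(R_-)>0$ and $\nu\to0$. For
$\psi\to+\infty$ we have $U\to\infty$, and l'H\^opital's rule gives
$\nu\to1+1/m\in(1,4]$, so that $d\nu/d\psi\to0$. As $2\alpha<5/3$, there is a
$\psi_1>0$ such that
\be
\label{slope}
|V_\psi|\leq\frac53V\quad\mbox{for}\quad|\psi|\geq\psi_1\, .
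\ee
Furthermore, $V\to\infty$ for $\psi\to-\infty$, and
$V\geq\mathrm{const}\cdot\e^{-\alpha\psi}$ for large positive $\psi$.

For $|\psi|<\psi_1$ the ratio $V_\psi/V$ can be huge or unbounded. We therefore
introduce a weight
\be
P(\psi)=V+\frac{P_0}{\cosh\psi}\, ,\quad f=\frac VP\, ,\quad
\beta=\frac{P_\psi}{P}\, .
\ee
We choose $P_0>0$ so large that $|V_\psi|\leq P_0(1-\tanh\psi_1)/\cosh\psi_1$
for $|\psi|\leq\psi_1$. Then $|P_\psi|\leq P$ on this interval, while outside it
(\ref{slope}) gives $|P_\psi|\leq\frac53fP+(1-f)P$. Hence, for all $\psi$,
\be
\label{beta}
|\beta|\leq1+\frac23f\leq\frac53\, ,\quad V_\psi^2\leq CVP\, .
\ee
The second inequality follows from (\ref{slope}) for $|\psi|\geq\psi_1$. On a
compact interval any smooth $V\geq0$ obeys $V_\psi^2\leq CV$, as one sees by
expanding $V(\psi-V_\psi/L)\geq0$ to second order with a large constant $L$.
Here and below, $C$ denotes constants which may depend on $F$, $\rho_*$ and the
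initial data, but not on $N$ or $N_1$.

Since $\alpha<1$, we have $f\to1$ for $\psi\to\pm\infty$. For large positive
$\psi$ define also
\be
\label{eps}
\varepsilon(\psi)=\alpha\,\frac{(RF'-2F+\rho_*)_+}{U}
=\alpha\left(2-\nu+\frac{\rho_*}{U}\right)_+\, .
\ee
Its Lipschitz constant on $[\psi,\infty)$ tends to zero as $\psi\to\infty$.
We can therefore fix $\psi_2\geq\psi_1$ such that
\begin{itemize}
\item $f\geq5/6$ for $|\psi|\geq\psi_2$, and $V_\psi<0$ for $\psi\leq-\psi_2$;
\item for $\psi\geq\psi_2$ one has $R>0$ and $1<\nu<5$, and $\varepsilon$ has
Lipschitz constant at most $1/5$.
\end{itemize}
From $d\psi=F''dR/(\alpha\varphi)$ we obtain
\be
\label{Ipsi}
\frac{d\psi}{\varepsilon\sqrt R}=\frac{3}{2\nu}\,
\frac{\sqrt R\,F''\,dR}{(RF'-2F+\rho_*)_+}\, .
\ee
If $m>1$, then $\varepsilon$ has a positive limit, $R$ grows exponentially in
$\psi$, and $I$ converges. Thus
\be
\label{eps0}
I(\rho_*)=\infty\quad\mbox{implies}\quad m\leq1\quad\mbox{and}\quad
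\lim_{\psi\to\infty}\varepsilon=0\, .
\ee

\subsection{Equations along light rays}

Write the $(N,x)$-part of (\ref{metric}) locally as $-\Omega^2du\,dv$, so that
$h^2=4N_uN_v/\Omega^2$. Subscripts $u,v$ on scalars denote derivatives. The $uu$
and $uv$ components of (\ref{EF}) and the scalar equation are
\bea
\label{null}
&& -2\left(N_{uu}-N_u\partial_u\ln\Omega^2+N_u^2\right)
=\psi_u^2+|\sigma_u|^2+\tilde T_{uu}\, ,\nn
&& N_{uv}+2N_uN_v=\frac14\Omega^2V+\frac12\tilde T_{uv}\, ,\nn
&& \psi_{uv}+N_u\psi_v+N_v\psi_u
=-\frac{\Omega^2}{4}\left(V_\psi+\frac{T}{\sqrt6\,\varphi^2}\right)\, .
\eea
Here $|\sigma_u|^2=\frac14\mathrm{tr}(\sigma^{-1}\sigma_u)^2$, and the first
equation also holds with $u\to v$. We use the null vectors
\be
D_+=\frac{\partial_v}{N_v}=\partial_N+\chi\partial_x\, ,\quad
D_-=\frac{\partial_u}{N_u}=\partial_N-\chi\partial_x\, ,
\ee
and the quantities
\bea
&& \theta_\pm=D_\pm\psi\, ,\quad \Theta_\pm=|D_\pm\sigma|\, ,\quad
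t_\pm=\tilde T(D_\pm,D_\pm)\, ,\quad e_\pm=\Theta_\pm^2+t_\pm\, ,\nn
&& w=\frac{V}{h^2}\, ,\quad w_m=\frac12\tilde T(D_+,D_-)\, ,\quad
S=-\frac{T}{\sqrt6\,\varphi^2h^2}\, ,\quad j=-\frac{V_\psi}{h^2}+S\, .
\eea
Eqs.~(\ref{null}) then give
\bea
\label{heq}
D_\pm\ln h^2&=&w+w_m-3-\frac12\left(\theta_\pm^2+e_\pm\right)\, ,\\
\label{theq}
D_\mp\theta_\pm&=&-(w+w_m-1)\,\theta_\pm-\theta_\mp+j\, .
\eea
In vacuum $\sigma$ is a wave map into the hyperbolic plane. It satisfies the last
equation of (\ref{null}) with a covariant derivative and zero right-hand side.
Therefore, where $\Theta_\pm\neq0$,
\be
\label{Theq}
D_\mp\Theta_\pm\leq-(w-1)\,\Theta_\pm+\Theta_\mp\quad\mbox{(in vacuum)}\, .
\ee

The trace $T/\varphi^2$ of $\tilde T$ equals $-2h^2w_m$ plus two non-negative
transverse pressures. Condition \ref{c3} thus implies, for all real $k^\pm$,
\be
\label{matter}
0\leq S\leq w_m\, ,\quad (k^+)^2t_++(k^-)^2t_-\geq4k^+k^-w_m\, ,
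\ee
and
\be
\label{jtail}
j>0\quad\mbox{for}\quad\psi\leq-\psi_2\, ,\qquad
j\leq w\,\varepsilon(\psi)\quad\mbox{for}\quad\psi\geq\psi_2\, .
\ee

We take one existence result from the literature \cite{Radermacher}: for the
Einstein equations with a scalar field whose potential is smooth and non-negative
on the real line, smooth $\mathbb{T}^2$-symmetric data on a surface of constant
orbit area have a unique smooth development which is defined for all larger
values of the area. In our notation, maximal vacuum solutions have $N_1=\infty$.

\section{Bound on the curvature \label{Sec4}}

Several arguments below consider the first time at which a strict inequality
fails. Such a time exists because the spatial slices are compact.

\subsection{The expansion rate}

Let $z=P/h^2$, so that $w=fz\leq z$. We average (\ref{heq}) over the two signs
and use $t_++t_-\geq4w_m$. With (\ref{beta}) this gives
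\be
\partial_N\ln z\geq3-w+\sum_\pm\left(\frac14\theta_\pm^2+\frac12\beta\theta_\pm\right)
\geq3-\frac{\beta^2}{2}-z\geq\frac{29}{18}-z\, .
\ee
By comparison with the logistic equation, $z$ has a positive lower bound, and
there is a finite $N_2\geq N_0$ such that
\be
\label{z}
z\geq\frac32\quad\mbox{for}\quad N\geq N_2\, .
\ee
In particular,
\be
\label{w54}
w\geq\frac54\quad\mbox{for}\quad N\geq N_2\, ,\quad|\psi|\geq\psi_2\, .
\ee

\subsection{The gradient of the scalar field}

Put $X_\pm=\theta_\pm/\sqrt z$. Eqs.~(\ref{heq}) and (\ref{theq}) yield the
identity
\be
\label{X}
D_\mp X_\pm=-\frac12\Gamma_\mp X_\pm+\frac{j-\theta_\mp}{\sqrt z}\, ,\quad
\Gamma_\mp=1+w+w_m+\beta\theta_\mp+\frac12\left(\theta_\mp^2+e_\mp\right)\, .
\ee
The weight has produced a damping term quadratic in $\theta_\mp$, which will
absorb the coupling between the two directions.

We have $\beta\theta+\frac9{20}\theta^2\geq-\frac59\beta^2$. For $N\geq N_2$,
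(\ref{z}) gives $\frac23w\geq f$, and hence
\be
\Gamma_\mp\geq\left[1+f-\frac59\left(1+\frac23f\right)^2\right]
+\frac w3+w_m+\frac{\theta_\mp^2}{20}+\frac{e_\mp}{2}\, .
\ee
The bracket is concave in $f$ and equals $4/9$ at $f=0$ and $37/81$ at $f=1$, so
it is at least $4/9$. For $N<N_2$ we lose at most $f\leq1$. Thus
\be
\label{Gamma}
\Gamma_\mp\geq\frac{Q_\mp}{20}-{\bf 1}_{N<N_2}\, ,\quad
Q_\mp\equiv1+w+w_m+\theta_\mp^2+e_\mp\, .
\ee

The source in (\ref{X}) is bounded by $CQ_\mp$. Indeed, $z$ is bounded below,
$S\leq w_m$, and (\ref{beta}) gives
\be
\frac{|V_\psi|}{h^2\sqrt z}=\frac{|V_\psi|}{h\sqrt P}\leq C\sqrt w\, .
\ee
Therefore, where $X_\pm\neq0$,
\be
D_\mp|X_\pm|\leq-Q_\mp\left(\frac{|X_\pm|}{40}-C\right)
+\frac12|X_\pm|\,{\bf 1}_{N<N_2}\, .
\ee
Once $|X_\pm|$ exceeds $40C$, it grows at most like $\e^{N/2}$ before $N_2$ and
does not grow after $N_2$. We conclude that everywhere
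\be
\label{grad}
|\theta_\pm|\leq C\sqrt z\, .
\ee
In vacuum, (\ref{Theq}) gives the inequality (\ref{X}) for $\Theta_\pm/\sqrt z$
with source $\Theta_\mp/\sqrt z\leq CQ_\mp$. The same argument then yields
\be
\label{gradT}
\Theta_\pm\leq C\sqrt z\quad\mbox{(in vacuum)}\, .
\ee

\subsection{The region of large field}

If $V$ has a zero, $z$ need not be bounded, and (\ref{grad}) does not bound
$\theta_\pm$ everywhere. We now bound them where $|\psi|$ is large.
Let $d=|\psi|-\psi_2$. For $d>0$ we have $f\geq5/6$, so
$|\theta_\pm|\leq C_1\sqrt w$ with a fixed constant $C_1$. We claim that, for a
sufficiently large constant $B\geq1$,
\be
\label{barrier}
|\theta_\pm|<B\left(1+\frac1d\right)\quad\mbox{wherever}\quad d>0\, .
\ee

For large $B$ this holds initially. Consider a first point of equality for one of
the two signs. There $w\geq\theta_\pm^2/C_1^2\geq B^2/C_1^2$, and
$|j|\leq\frac53w+w_m$. If $B$ is large, (\ref{theq}) gives
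\be
D_\mp|\theta_\pm|\leq-(w-1)|\theta_\pm|+C_1\sqrt w+\frac53w
\leq-\frac12w|\theta_\pm|\leq-\frac{\sqrt w\,\theta_\pm^2}{2C_1}\, .
\ee
On the other hand, $B/d\leq|\theta_\pm|$ implies
\be
D_\mp\left[B\left(1+\frac1d\right)\right]\geq-\frac{B|\theta_\mp|}{d^2}
\geq-\frac{C_1\sqrt w\,\theta_\pm^2}{B}\, .
\ee
For $B>2C_1^2$, the left-hand side of (\ref{barrier}) decreases strictly faster
along the ray than the right-hand side. This is impossible at a first point of
equality, and (\ref{barrier}) follows. With $\psi_3=\psi_2+1$ we obtain
\be
\label{tail}
|\theta_\pm|\leq2B\quad\mbox{for}\quad|\psi|\geq\psi_3\, .
\ee
Since $\partial_N\psi=(\theta_++\theta_-)/2$, the field $\psi$ is bounded on
bounded intervals of $N$. If $N_1\leq N_2$, this already proves part (a).
From now on let $N_1>N_2$.

\subsection{The scalar field}

For $\xi=\psi+\theta_+$, Eq.~(\ref{theq}) becomes the system
\be
\label{xi}
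D_+\psi=\xi-\psi\, ,\quad D_-\xi=-(w+w_m-1)(\xi-\psi)+j\, .
\ee
By (\ref{w54}), it obeys a comparison principle in the region of large field.
Choose $b_0>\psi_3+2B$ which also exceeds the maxima of $|\psi|$ and $|\xi|$ on
the slice $N=N_2$. Define $b(N)$ by
\be
\label{b}
\frac{db}{dN}=5\,\varepsilon(b)\, ,\quad b(N_2)=b_0\, .
\ee
We shall prove that
\be
\label{main}
-b_0\leq\psi\leq b(N)\quad\mbox{for}\quad N\geq N_2\, .
\ee

For the upper bound, take $\delta>0$. Let $b_\delta$ solve
$db_\delta/dN=5\varepsilon(b_\delta)+\delta$ with $b_\delta(N_2)=b_0$, and put
$\bar b_\delta=b_\delta+5\varepsilon(b_\delta)+\delta$. The function
$\psi+5\varepsilon(\psi)$ is non-decreasing for $\psi\geq\psi_2$, so
$\bar b_\delta$ is non-decreasing in $N$. We claim that $\psi<b_\delta$
everywhere, and that $\xi<\bar b_\delta$ wherever $\psi\geq\psi_3$. Both
statements hold at $N_2$. Consider the first time at which one of them fails.

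Suppose that the second fails at some point. By (\ref{tail}) and the choice of
$b_0$, this point has $\psi>\psi_3$. Hence $\xi=\bar b_\delta$ and $D_-\xi\geq0$
there. But $\psi\leq b_\delta$ implies $\xi-\psi\geq5\varepsilon(\psi)+\delta$.
By (\ref{jtail}), (\ref{w54}) and (\ref{xi}),
\be
D_-\xi\leq-(w-1)(5\varepsilon+\delta)+w\varepsilon\leq-(w-1)\delta<0\, ,
\ee
which is a contradiction. So only the first statement can fail. At such a point
$\psi=b_\delta$ and $D_+\psi\geq db_\delta/dN$. However, (\ref{xi}) gives
$D_+\psi<\bar b_\delta-b_\delta=db_\delta/dN$, again a contradiction.
The limit $\delta\to0$ gives $\psi\leq b$.

For the lower bound, we claim that $\psi>-b_0$ everywhere, and that $\xi>-b_0$
wherever $\psi\leq-\psi_3$. At a first failure of the second statement,
(\ref{tail}) gives $\psi<-\psi_3$, and we have $\xi=-b_0\leq\psi$. Then
$D_-\xi\geq j>0$, which is impossible. At a first failure of the first statement
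alone, $D_+\psi=\xi+b_0>0$, which is also impossible. This proves (\ref{main}).

Under the hypothesis of part (a), the Lipschitz function $\varepsilon$ has a zero
above $b_0$, which the solution of (\ref{b}) cannot cross. Thus $\psi$ stays in a
compact interval, and part (a) of the Theorem is proved. Note that the lower
bound on $F'$ holds whatever the value of $I$: the anti-gravity regime is never
approached.

\section{Geodesic completeness \label{Sec5}}

Assume $I(\rho_*)=\infty$ and $N_1=\infty$. By (\ref{eps0}), (\ref{b}) and
(\ref{main}),
\be
\label{oN}
-b_0\leq\psi\leq b(N)=o(N)\, .
\ee

\subsection{The e-folding number along a geodesic}

Take a future-directed causal geodesic of the Jordan metric $g$, with affine
parameter $\tau$. A dot denotes $d/d\tau$. Decompose its tangent as
$k=k^+D_++k^-D_-+k_\perp$, where $k^\pm\geq0$ and $k_\perp$ is tangent to the
orbits. Put $\mu^2=-g(k,k)$ and $\ell^2=g(k_\perp,k_\perp)$. The momenta
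$p_A=g_{AB}k^B$ are conserved. Since $\tilde g(D_+,D_-)=-2/h^2$,
\be
\label{kin}
\dot N=k^++k^-\, ,\quad 4k^+k^-=\varphi h^2(\mu^2+\ell^2)\, ,\quad
\ell^2=\e^{\alpha\psi-2N}\sigma^{AB}p_Ap_B\, .
\ee

The quantity $\ddot N$ is the $g$-Hessian of $N$ evaluated on $k$. The conformal
transformation gives
\be
\ddot N=(\tilde\nabla^2N)(k,k)+\alpha\dot\psi\dot N
-\frac\alpha4\mu^2\varphi h^2(\theta_++\theta_-)\, ,
\ee
where $\tilde\nabla^2N$ is the $\tilde g$-Hessian. From (\ref{metric}) and
(\ref{null}),
\be
(\tilde\nabla^2N)(k,k)=-\sum_\pm(k^\pm)^2\left(1+\frac{\theta_\pm^2+e_\pm}{2}\right)
+2k^+k^-(w+w_m-2)-\varphi h^2\ell^2(1+s)\, .
\ee
Here $s=(\partial_N\sigma)(k_\perp,k_\perp)/[2\sigma(k_\perp,k_\perp)]$, so that
$|s|\leq\Theta_++\Theta_-$.

The matter terms in this expression have a non-positive sum by (\ref{matter}).
By (\ref{kin}) we can write $\mu^2\varphi h^2=4qk^+k^-$ with $0\leq q\leq1$.
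For each sign, the terms of $\ddot N$ containing $\theta_\pm$ are
\be
-\frac12(k^\pm\theta_\pm)^2+\alpha\,k^\pm\theta_\pm\left[k^\pm+(1-q)k^\mp\right]
\leq\frac{\alpha^2}{2}\dot N^2=\frac13\dot N^2\, .
\ee
Finally, $(k^+)^2+(k^-)^2+4k^+k^-\geq\dot N^2$. We arrive at
\be
\label{geo}
\ddot N\leq-\frac13\dot N^2+\frac12(\mu^2+\ell^2)\,\varphi V
-\varphi h^2\ell^2(1+s)\, .
\ee
No derivative of $\psi$ and no matter variable is left in this inequality.

Suppose that, for large $N$,
\be
\label{ell}
\ell\ \mbox{is bounded}\quad\mbox{and}\quad\ell^2(1+s)\geq0\, .
\ee
Let $R_b(N)$ be the curvature corresponding to $\psi=b(N)$. It is positive and
non-decreasing. We have $\varphi V=R/(2\nu)\leq R/2$ for $\psi\geq\psi_2$, so
(\ref{main}) gives $\varphi V\leq CR_b$. Then (\ref{geo}) implies
\be
\frac{d\dot N^2}{dN}\leq-\frac23\dot N^2+CR_b\, ,\quad\mbox{and hence}\quad
\dot N^2\leq CR_b(N)\, ,
\ee
with constants which may depend on the geodesic. Along an inextendible causal
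curve $N\to\infty$. Its affine length is therefore at least a positive multiple
of $\int^\infty dN/\sqrt{R_b}$. This integral diverges if $b$ is bounded.
If $b$ is unbounded, then by (\ref{b}) and (\ref{Ipsi})
\be
\int^\infty\frac{dN}{\sqrt{R_b}}=\frac15\int^\infty\frac{d\psi}{\varepsilon\sqrt R}
=\infty\, .
\ee
So (\ref{ell}) implies completeness.

Condition (\ref{ell}) is trivial for geodesics orthogonal to the orbits, where
$\ell=0$. In plane symmetry $s=0$, and $\ell\to0$ by (\ref{oN}) and (\ref{kin}).
This proves the first two statements of part (b).

\subsection{Decay of gravitational waves}

It remains to verify (\ref{ell}) for vacuum Gowdy solutions when $U>0$
everywhere. In this case $f$ has a positive lower bound and $|V_\psi|\leq CV$ on
the whole real line. Eqs.~(\ref{grad}) and (\ref{gradT}) become
$|\theta_\pm|,\Theta_\pm\leq C\sqrt w$. By (\ref{theq}) and (\ref{Theq}), each
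$Y\in\{|\theta_\pm|,\Theta_\pm\}$ satisfies
\be
D_\mp Y\leq-(w-1)Y+C\sqrt w+Cw\, .
\ee
The right-hand side is negative for large $Y$, because then $w\geq Y^2/C^2$ is
large too. Hence all four quantities are bounded. Eq.~(\ref{heq}) now gives
$\partial_N\ln w\leq C-w$, so $w$ is bounded. Together with (\ref{oN}) and the
lower bound on $V$ at large $\psi$, this shows that
\be
h^2\geq V/C\geq\e^{-o(N)}\, .
\ee

Next put $y_\pm=\e^Nh^2\Theta_\pm$. Since $D_\mp\ln h^2\leq w-3$,
Eq.~(\ref{Theq}) gives $D_\mp y_\pm\leq-y_\pm+y_\mp$. The maximum of $y_+$ and
$y_-$ over a slice therefore does not increase, and
\be
\Theta_\pm\leq C\e^{-N}h^{-2}\leq\e^{-N+o(N)}\, .
\ee
Thus $s\to0$ and $\sigma$ converges uniformly to a positive definite limit.
By (\ref{kin}), $\ell\to0$. This gives (\ref{ell}) and completes the proof of
part (b).

\section{FRW solutions and the Big Rip \label{Sec6}}

For a flat FRW universe $\theta_+=\theta_-\equiv\theta$. The Einstein-frame
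Friedmann equation, the Jordan scale factor $a$ and the cosmic time $t$ are given
by
\be
\label{FRW}
3=\frac{\theta^2}{2}+w+\frac{\rho}{\varphi^2h^2}\, ,\quad
a=\e^{N-\alpha\psi/2}\, ,\quad dt=\frac{dN}{\sqrt\varphi\,h}\, .
\ee

First let the matter be dust and radiation. Eq.~(\ref{FRW}) gives
$|\theta|\leq\sqrt6$, so $d\ln a/dN=1-\alpha\theta/2\geq0$. The dust density
never increases, and condition \ref{c3} holds with $\rho_*$ equal to its initial
value. The right-hand side of (\ref{heq}) is bounded, again by (\ref{FRW}). Hence
$\psi$, $\theta$, $\ln h$ and $\ln a$ are bounded on bounded intervals of $N$,
and the solution continues to $N=\infty$. This proves the last sentence of the
Theorem.

Now consider vacuum, with $RF'>2F$ for large $R$. After increasing $\psi_2$ we
have $0<\varepsilon=-V_\psi/V<\alpha<1$ for $\psi\geq\psi_2$.
Eqs.~(\ref{theq}) and (\ref{FRW}) reduce to
\be
\frac{d\psi}{dN}=\theta\, ,\quad
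\frac{d\theta}{dN}=-w\,(\theta-\varepsilon)\, ,\quad w=3-\frac{\theta^2}{2}\, .
\ee
The open region
\be
\psi>\psi_2\, ,\quad \frac{\varepsilon(\psi)}{2}<\theta<1
\ee
is invariant to the future. Indeed, $\psi$ increases in it, and $d\theta/dN<0$ at
$\theta=1$. At $\theta=\varepsilon/2$,
\be
\frac{d}{dN}\left(\theta-\frac\varepsilon2\right)
=\frac\varepsilon2\left(w-\frac12\frac{d\varepsilon}{d\psi}\right)>0\, .
\ee
Since $\theta>\varepsilon(\psi)/2>0$, every solution in this region has
$\psi\to\infty$, that is, $R\to\infty$.

Moreover, $\varphi h^2=R/(2\nu w)\geq R/30$. The remaining cosmic time is
\be
t_s-t=\int^\infty\frac{d\psi}{\theta\sqrt\varphi\,h}
\leq2\sqrt{30}\int^\infty\frac{d\psi}{\varepsilon\sqrt R}\, .
\ee
By (\ref{Ipsi}) it is finite when $I(0)<\infty$. As $1-\alpha\theta/2>1/2$, both
$a$ and the Hubble rate $H=\sqrt\varphi\,h\,(1-\alpha\theta/2)$ diverge at $t_s$.
This is a Big Rip, and part (c) is proved.

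Thus $I(0)$ measures the time that the field needs to roll to infinite curvature.
It is the analogue of the integral which separates the Big Rip from the little
rip for a dark fluid \cite{FLS}. The content of part (b) is that plane-symmetric
inhomogeneities, however large, cannot make this time finite when it is infinite
for FRW solutions.

\section{Viable $F(R)$-gravities unifying inflation with dark energy \label{Sec7}}

\subsection{Known models with the $R^2$-term}

Let $F_0$ be a smooth dark energy Lagrangian on the real line with
\be
\label{F0}
F_0''\geq0\, ,\quad F_0(0)\leq0\, ,\quad F_0'(0)\neq0\, ,\qquad
F_0'\to1\, ,\quad RF_0''\to0\quad(R\to\infty)\, ,
\ee
and put $F=F_0+cR^2$ with any $c>0$. Since $F''\geq2c$, the function $F$ has a
unique minimum $R_-\neq0$, and $F(R_-)<F(0)\leq0$. Convexity gives
$RF'-F\geq-F(0)\geq0$. So condition \ref{c1} holds. Condition \ref{c2} holds with
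$m=1$. Finally,
\be
RF'-2F=RF_0'-2F_0=-R+o(R)\to-\infty\, .
\ee
Parts (a) and (b) of the Theorem therefore apply for every $\rho_*$. However
small $c$ is, the scalar curvature cannot diverge in an expanding Gowdy universe
while the trace of the matter stress tensor stays bounded. This is the behaviour
which fails without the $R^2$-term \cite{Frolov}.

One example is the unified model of \cite{ABS},
\be
F=(1-g_1)R+g_1R_1\ln\frac{\cosh(R/R_1-b_1)}{\cosh b_1}+\frac{R^2}{6M^2}\, ,
\quad 0<g_1<\frac12\, ,\quad R_1>0\, .
\ee
It satisfies (\ref{F0}) for all $b_1$. It has a flat vacuum, an inflationary
plateau and, for suitable parameters, a late-time de Sitter vacuum \cite{ABS}.
All its expanding plane-symmetric vacuum solutions exist globally, have bounded
$R$, and are future complete. So do its expanding flat FRW solutions with dust
and radiation. The same is true for $F=R+R^2/6M^2$.

A second example is exponential gravity \cite{exponential} with the $R^2$-term,
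\be
F=R-2\Lambda\left(1-\e^{-R/R_1}\right)+\frac{R^2}{6M^2}\, ,\quad 2\Lambda>R_1>0\, .
\ee
Here $R_->0$, so $U>0$ on the whole branch $R>R_-$. All expanding vacuum Gowdy
solutions on this branch are future complete, including those with strong
gravitational waves.

If $1/3\leq m<1$, Eq.~(\ref{nu}) again gives $RF'-2F\to-\infty$. For theories
satisfying conditions \ref{c1} and \ref{c2}, this justifies the alternative
requirement $F\propto R^{2-\epsilon}$ of \cite{NO2010} in the range
$0<\epsilon\leq2/3$.

\subsection{New singular models with $R^2$ asymptotics}

Take any of the models $F_0+cR^2$ above, and any $R_2>\max(0,R_-)$. Let
$\zeta(R)$ be a smooth function which vanishes for $R\leq R_2$ and equals
$R^{2-p}$ for $R\geq2R_2$, where $0<p<1$. Consider
\be
\label{new}
F=F_0+cR^2-\eta\,\zeta(R)\, ,\quad 0<\eta<\frac{2c}{\sup|\zeta''|}\, .
\ee
Then $F''>0$, conditions \ref{c1} and \ref{c2} still hold, and $F/R^2\to c$.
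The theory is unchanged below the arbitrarily high curvature $R_2$, so no
requirement on inflation or dark energy at lower curvature can exclude it.
At large $R$,
\be
RF'-2F\simeq\eta pR^{2-p}\, ,\quad
\frac{\sqrt R\,F''}{RF'-2F}\simeq\frac{2c}{\eta p}\,R^{p-3/2}\, .
\ee
The Theorem gives two cases.
\begin{itemize}
\item For $0<p<1/2$, an open set of vacuum FRW solutions ends in a Big Rip.
\item For $1/2\leq p<1$, all expanding plane-symmetric vacuum solutions are
future complete, although $R$ is unbounded on some of them.
\end{itemize}
Thus the condition $F/R^2\to\mathrm{const}$ of \cite{NO2010} does not by itself
exclude future singularities. The subleading term matters, and the borderline is
a negative $R^{3/2}$ correction. The condition becomes sufficient in vacuum if
$F/R^2$ approaches its limit from above without increasing, as in the qualitative
plot of \cite{NO2010}, because then $RF'\leq2F$.

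\section{Discussion \label{Sec8}}

We have obtained a necessary and sufficient condition, $I(0)=\infty$, for the
future completeness of all expanding plane-symmetric vacuum solutions in a wide
class of stable $F(R)$-theories. We have also bounded the scalar curvature of
Gowdy universes with matter. Neither the amplitude of the initial data nor the
number of vacua is restricted, and the inflationary and dark energy scales may
be arbitrarily far apart. In this setting the $R^2$ remedy holds for the standard
unified models, while it fails for the theories (\ref{new}) with $p<1/2$, which
have the same leading behaviour.

The result has the following limits. For inhomogeneous matter it is conditional:
we assume a smooth solution with bounded trace, and for completeness we also
assume $N_1=\infty$. Shocks and dust caustics, which occur already in General
Relativity, are not excluded. The uniform bound concerns $R$; other curvature
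invariants are shown to be finite only along finite segments of geodesics. The
range $0<m<1/3$ is not covered. For Gowdy solutions with matter or with a flat
vacuum, completeness is proved only for geodesics orthogonal to the orbits.
We make no statement about the initial singularity, or about the
five-dimensional viscosity ratio which is also studied in \cite{NO2010}.
Without symmetry, black holes can form, so an extension of part (b) to general
data would have to be restricted to their exterior.

\end{document}
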